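# Fractional Dissipative Standard Map with Drift: Loss of Mode Locking, Quasiperiodic Attractors, and Dense Chaos

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the fractional dissipative standard map of Tarasov and Edelman to a nonzero drift $\Omega$ and prove results on its attractors, which have been studied mainly by simulation. For every order $1<\alpha<2$, power-law memory removes all Arnold tongues: every trajectory has rotation number $\Omega$. Below an explicit kick strength, and for every irrational $\Omega/2\pi$, all trajectories converge to one closed curve carrying a quasiperiodic motion. They depart from uniform rotation by a term proportional to $n^{\alpha-1}$, whose coefficient does not depend on the initial point. The proof rests on a Denjoy theorem for maps with power-law memory. For strong kicks, irrational drifts admit no almost periodic motion, and the drifts that produce chaos are dense. Each of these properties fails at $\alpha=2$.

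**A damped rotator tends to lock to periodic kicks. Locking turns its frequency into a devil's staircase and opens periodic windows in the chaotic range. We show that arbitrarily weak power-law memory ends both effects. The memory builds up a torque that pulls the rotator out of any state with the wrong frequency. For weak kicks, the outcome is a quasiperiodic attractor that needs no tuning and attracts every trajectory. For strong kicks, no interval of drifts is free of chaos.**

## I. Introduction

Kicked equations with fractional derivatives lead exactly to discrete maps with memory [1,2]. Tarasov and Edelman [3] used this to generalize the dissipative standard map of Zaslavsky [4]. They set the drift $\Omega$ to zero, and their simulations indicated that a small departure of the order $\alpha$ from $2$ already changes the attractors.

Later work produced maps for other equations and derivatives [5], and studied sinks and cascade-of-bifurcations trajectories [6]. Moments of the action under strong kicks were examined in Ref. [7]. Sublinear motion is also familiar from viscoelastic washboard models [8]. To our knowledge, none of this work proves convergence to an attractor more complicated than a cycle. For $\alpha=2$, KAM theory gives quasiperiodic attractors, but only after the drift is tuned [9].

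In this paper we restore the drift and prove that the attractors change qualitatively for every $1<\alpha<2$. The main result is Proposition 7. For weak kicks it describes the long-time behavior of all trajectories at all irrational $\Omega/2\pi$, with no Diophantine condition. Proposition 8 shows that the attractor is analytic for most drifts when the kicks are small. Propositions 9 and 10 treat strong kicks.

Several ideas are borrowed. Order-preserving variables and hull functions come from Frenkel–Kontorova theory [10,11]. The distortion estimate at closest returns is Denjoy's [12]. Differentiating the conjugacy equation to avoid a Newton scheme follows Herman [13], and the strong-kick construction follows the anti-integrable limit [14]. The new work lies in controlling the infinite past in Propositions 5–7.

## II. Dissipative standard map without memory

With damping $\gamma>0$ and $b=e^{-\gamma}$, the Zaslavsky map is
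$$P_{n+1}=bP_n+K\sin X_n,\qquad X_{n+1}=X_n+\Omega+P_{n+1}.\tag{1}$$
The rotation number of a trajectory is $\lim X_n/n$.

For $(1-b)|\Omega|<K$, the map has fixed points given by $P=-\Omega$ and $K\sin X=-(1-b)\Omega$. This region is the main Arnold tongue. A fixed point attracts when $-2(1+b)<K\cos X<0$. Thus, for every $K>0$, a whole interval of drifts has a sink with rotation number zero.

We call $\Omega$ *nonresonant* if $\Omega/2\pi$ is irrational.

## III. Fractional map with drift and loss of mode locking

In this section we derive the map and the properties of its weights. Throughout, $1<\alpha<2$ and $\nu=\alpha-1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Consider
$${}_0D_t^{\alpha}Z+\gamma\,{}_0D_t^{\alpha-1}Z=\varepsilon\sin X\sum_{n\ge0}\delta(t-n),\qquad X=X_0+\Omega t+Z.\tag{2}$$
The derivatives are of Riemann–Liouville type, $\varepsilon>0$, and $({}_0I_t^{2-\alpha}Z)(0+)=0$. Put $Y={}_0D_t^\nu Z$ and
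$$W_j=\frac1{\Gamma(\nu)}\int_0^1(j+s)^{\nu-1}e^{\gamma s}ds,\qquad H_j=\frac{W_j}{W_0},\qquad h=\frac{e^\gamma-1}{\gamma W_0}.$$
The weights $H_j$ decrease from $H_0=1$, and $H_j\sim hj^{\nu-1}/\Gamma(\nu)$.

**Proposition 1.** *In the variables $X_n=X(n)$ and $P_n=W_0Y(n-0)$, with $K=b\varepsilon W_0$, Eq. (2) is equivalent to the map*
$$P_{n+1}=bP_n+K\sin X_n,\qquad X_n=X_0+n\Omega+\sum_{k=1}^nH_{n-k}P_k.\tag{3}$$

**Proof.** Equation (2) says that $\dot Y+\gamma Y=\varepsilon\sin X\sum\delta(t-n)$ and $Z={}_0I_t^\nu Y$. Integration over one period gives the first equation of (3). On $(k-1,k)$ we have $Y(t)=Y(k-0)e^{\gamma(k-t)}$. Inserting this into the fractional integral gives the second. $\Box$

For $\Omega=X_0=0$ this is the second map of Ref. [3]. For $\alpha=2$ all $H_j$ equal $1$, and we recover (1).

**Proposition 2.** *For all $K$ and $\Omega$, every trajectory of (3) satisfies*
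$$|X_n-X_0-n\Omega|\le\frac h{\Gamma(\alpha)}\max\Big\{|P_0|,\frac K{1-b}\Big\}\,n^{\alpha-1}.\tag{4}$$
*In particular, its rotation number is $\Omega$.*

**Proof.** The maximum in (4) bounds every $|P_k|$. On $[j,j+1]$, the function $t^{\nu-1}$ decreases and $e^{\gamma(t-j)}$ increases. Chebyshev's integral inequality therefore gives $\sum_{j<n}H_j\le hn^\nu/\Gamma(\alpha)$. $\Box$

The increments of $X_n$ are bounded, since
$$X_n-X_{n-1}=\Omega+\sum_{j\ge0}(H_j-H_{j-1})P_{n-j},\qquad\sum_{j\ge0}|H_j-H_{j-1}|=2.\tag{5}$$
Here $H_{-1}=0$, and terms with $n-j\le0$ are omitted.

Next we invert $H(z)=\sum H_jz^j$. Positivity of this kind goes back to Kaluza [15].

**Proposition 3.** *We have $1/H(z)=1-\sum_{j\ge1}p_jz^j$, where $p_j>0$, $p_1=H_1$, $\sum p_j=1$, and $p_j\sim Cj^{-1-\nu}$.*

**Proof.** The formula $\Gamma(1-\nu)t^{\nu-1}=\int_0^\infty e^{-ty}y^{-\nu}dy$ shows that $H_j=\int_0^1x^j\,dm(x)$ for a probability measure $m$ with a density. Let $T$ be multiplication by $x$ in $L^2(m)$. Let $T'$ be its compression to the orthogonal complement of the constants, and put $f=x-H_1$. Since $H(z)=\langle1,(1-zT)^{-1}1\rangle$, the Schur complement formula gives
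$$1/H(z)=1-H_1z-z^2\langle f,(1-zT')^{-1}f\rangle.$$
The operator $T'$ is injective and $0\le T'\le1$. Hence $p_{j+2}=\langle f,T'^jf\rangle$ is positive and nonincreasing.

As $z\uparrow1$, we have $H(z)\sim h(1-z)^{-\nu}$. So $\sum p_j=1$ and $\sum_jz^j\sum_{i>j}p_i\sim h^{-1}(1-z)^{\nu-1}$. Karamata's Tauberian theorem gives $\sum_{i>j}p_i\sim Cj^{-\nu}$, and the monotone density theorem gives the asymptotics of $p_j$ [16, Sec. 1.7]. $\Box$

Define $A(z)=(1-bz)/H(z)=\sum_{j\ge0}a_jz^j$. Then
$$a_0=1,\qquad\sum_{j\ge0}a_j=0,\qquad\sum_{j\ge1}|a_j|\le1+2b,\qquad|a_j|\le Cj^{-1-\nu}\quad(j\ge1).\tag{6}$$
Extend a trajectory to the past by $X_n=X_0+n\Omega$ for $n<0$. Eliminating $P$ from (3) gives
$$\sum_{j\ge0}a_j(X_{n+1-j}+j\Omega)=K\sin X_n,\qquad n\ge1.\tag{7}$$

## IV. Order-preserving form and the hull function

In this section we construct the quasiperiodic solutions. For $b\le\rho<1$, define $r_j=r_j(\rho)$ and a threshold $K_*$ by
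$$\frac{A(z)}{1-\rho z}=1-\sum_{j\ge1}r_jz^j,\qquad K_*=\sup_{b\le\rho<1}\ \inf_{j\ge1}r_j\rho^{1-j}.$$
Expanding the series gives
$$r_j=p_j+(\rho-b)\rho^{j-1}\Big(\sum_{1\le i<j}p_i\rho^{-i}-1\Big).\tag{8}$$
Also $\sum r_j=1$ and $r_j/p_j\to(1-b)/(1-\rho)$.

**Proposition 4.** *The threshold $K_*$ is positive. If $H_1>b$, then $K_*\ge(\sqrt{H_1}-\sqrt b)^2$. This bound tends to $(1-\sqrt b)^2$ as $\alpha\to2$.*

**Proof.** For $\rho=b$ we have $r_j=p_j$. These numbers are positive and decay as a power, so $K_*>0$. If $H_1>b$, take $\rho=\sqrt{bH_1}$. Then (8) gives $r_j\rho^{1-j}\ge(\rho-b)(p_1/\rho-1)$ for all $j\ge1$, and this is the stated bound. Finally, $H_1\to1$ as $\alpha\to2$. $\Box$

Until the end of Sec. V, let $K<K_*$ and let $\Omega$ be nonresonant. Fix $\rho$ and $c_*\in(0,1)$ such that $K\rho^{j-1}\le(1-c_*)r_j$ for all $j$. Then $cj^{-1-\nu}\le r_j\le Cj^{-1-\nu}$. Put $\kappa=K/(1-\rho)$.

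For a sequence $v$, define $x_n[v]=(1-\rho)\sum_{j\ge0}\rho^jv_{n-j}$ and, when the series converges absolutely,
$$\mathcal R_n[v]=\sum_{j\ge1}r_j(v_n-v_{n-j}-j\Omega)-\kappa\sin x_{n-1}[v].$$
This expression commutes with time shifts and is unchanged when $2\pi$ is added to $v$. For a trajectory, put $u_n=(X_n-\rho X_{n-1})/(1-\rho)$. Then $x_n[u]=X_n$, and (7) becomes $\mathcal R_n[u]=0$ for $n\ge2$.

For two sequences with difference $d=v-v'$, the mean value theorem gives
$$\mathcal R_n[v]-\mathcal R_n[v']=d_n-\sum_{j\ge1}w_{n,j}d_{n-j},\qquad w_{n,j}=r_j+K\rho^{j-1}g_n\in[c_*r_j,\,2r_j].\tag{9}$$
Here $g_n$ is a value of the cosine between $x_{n-1}[v]$ and $x_{n-1}[v']$.

Induction yields a *comparison principle*: if $v_n\le v'_n$ for $n\le n_0$ and $\mathcal R_n[v]\le\mathcal R_n[v']$ for $n>n_0$, then $v\le v'$ at all times.

**Proposition 5.** *There are a number $F$ and an increasing homeomorphism $\eta$ of $\mathbb R$, with $\eta(\theta+2\pi)=\eta(\theta)+2\pi$, such that every sequence $v_n=\eta(\theta+n\Omega)$ satisfies $\mathcal R_n[v]=F$ for all $n$.*

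**Proof.** *Existence.* Consider the nondecreasing functions $\eta$ for which $\eta(\theta)-\theta$ is $2\pi$-periodic with zero mean. They satisfy $|\eta(\theta)-\theta|\le2\pi$ and form a compact convex subset of $L^1(0,2\pi)$. Put
$$\chi(\theta)=(1-\rho)\sum_{j\ge0}\rho^j\eta(\theta-j\Omega),\qquad F=-\kappa\langle\sin\chi\rangle,$$
where brackets denote the mean over a period, and define
$$(\mathcal T\eta)(\theta)=\sum_{j\ge1}r_j[\eta(\theta-j\Omega)+j\Omega]+\kappa\sin\chi(\theta-\Omega)+F.\tag{10}$$
The map $\mathcal T$ is continuous and preserves the mean. It preserves monotonicity because the weights in (9) are positive. Schauder's theorem gives a fixed point $\eta$. By dominated convergence, both one-sided limits of $\eta$ satisfy $\mathcal T\eta=\eta$ at every point.

*No flat pieces.* Suppose $\eta$ is constant on an interval. By (9), it is constant on every translate of that interval by $-j\Omega$, $j\ge1$. The interiors of these translates cover the circle, which is impossible.

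*No jumps.* Suppose $\eta$ jumps at $\theta$, and let $J_n\ge0$ be its jump at $\theta+n\Omega$. Then $J_0>0$ and $\sum_{n\in\mathbb Z}J_n\le2\pi$. Applying (9) to the two one-sided limits gives
$$J_n=\sum_{j\ge1}w_{n,j}J_{n-j}.$$
The corresponding $g_n$ is a value of the cosine between the one-sided limits of $\chi$ at $\theta+(n-1)\Omega$.

Let $q$ be the denominator of a large convergent of $\Omega/2\pi$. Consider the short closed arcs joining $\theta+(n-1)\Omega$ to $\theta+(n+q-1)\Omega$ on the circle. For $-q<n\le0$ they are disjoint, by the best approximation property. The number $\Delta_n=|g_{n+q}-g_n|$ is at most the $d\chi$-measure of the $n$th arc. Consequently
$$\sum_{-q<n\le0}\Delta_n\le2\pi,\qquad w_{n+q,j}\ge e^{-\Delta_n/c_*}w_{n,j}.$$

Let $E_q=\sum_{k\le-q}J_k$. This is positive, since otherwise the recurrence would give $J_0=0$. Choose $C_1$ so that $r_j\le C_1r_m$ whenever $j\ge m$, and define
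$$\lambda_{-q}=\frac{c_*J_0}{2C_1E_q},\qquad\lambda_n=e^{-\Delta_n/c_*}\lambda_{n-1}.$$
We show by induction that $J_{n+q}\ge\lambda_nJ_n$ for $-q<n\le0$.

Put $m=n+q$. The single jump $J_0$ dominates the whole past up to time $-q$, in the sense that
$$w_{m,m}J_0\ge c_*r_mJ_0=\lambda_{-q}\cdot2C_1r_mE_q\ge\lambda_n\sum_{j\ge m}w_{n,j}J_{n-j}.$$
For $j<m$, the induction hypothesis gives $w_{m,j}J_{m-j}\ge\lambda_nw_{n,j}J_{n-j}$. Adding these inequalities completes the induction.

At $n=0$ we obtain
$$J_q\sum_{k\le-q}J_k\ge cJ_0^2,$$
with $c$ independent of $q$. The left side tends to zero as $q\to\infty$, a contradiction. $\Box$

We call the sequences $\eta(\theta+n\Omega)$ *leaves*. The *phases* $\phi_n$ of an arbitrary sequence $v$ are defined by $v_n=\eta(\phi_n+n\Omega)$. Applying (9) to $v$ and the leaf through $v_n$ gives
$$\mathcal R_n[v]-F=\sum_{j\ge1}w_{n,j}\big[\eta(\phi_n+(n-j)\Omega)-\eta(\phi_{n-j}+(n-j)\Omega)\big].\tag{11}$$

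For $s\ge0$, let $\omega_-(s)$ and $\omega_+(s)$ be the minimum and maximum over $\theta$ of $\eta(\theta+s)-\eta(\theta)$. Then $\omega_-(s)>0$ for $s>0$, while $\omega_+(s)\le s+2\pi$ and $\omega_+(0+)=0$.

**Proposition 6.** *Suppose that, for $n\le n_1$, the phases of $v$ are bounded and $\mathcal R_n[v]$ equals a constant $\tau$. Then $\tau=F$, and $v$ coincides with a leaf for $n\le n_1$.*

**Proof.** Let $M=\sup\phi_n$ and $m=\inf\phi_n$. Evaluating (11) where $\phi_n$ is within $\epsilon$ of $M$, and then of $m$, gives $|\tau-F|\le2\omega_+(\epsilon)$. Hence $\tau=F$. Comparison with leaves now shows that $\sup_{k\le n}\phi_k=M$ and $\inf_{k\le n}\phi_k=m$ for every $n\le n_1$.

Suppose $M>m$. Put $\bar\phi=(M+m)/2$ and take $\epsilon<(M-m)/4$. The sets
$$U=\{n:\phi_n\ge M-\epsilon\},\qquad L=\{n:\phi_n\le m+\epsilon\}$$
are disjoint and unbounded below. For $n$ in either set, let $S(n)$ be the distance to the preceding element of the same set.

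At $n\in U$, a negative term in (11) must have $j\ge S(n)$, and it is at least $-2r_j\omega_+(\epsilon)$. Every term with $\phi_{n-j}\le\bar\phi$ is at least $c_*r_j\omega_-((M-m)/4)$. The terms sum to zero. The same reasoning applies at $l\in L$, so
$$\sum_{j:\ \phi_{n-j}\le\bar\phi}r_j\le C\omega_+(\epsilon)S(n)^{-\nu},\qquad\sum_{j:\ \phi_{l-j}\ge\bar\phi}r_j\le C\omega_+(\epsilon)S(l)^{-\nu},\tag{12}$$
with $C$ independent of $\epsilon$.

Call an element $n$ of $U$ or $L$ a *switch* if $(n-S(n),n)$ contains an element of the other set. Switches exist. Choose one with the smallest value $S=S(n)$; by symmetry, assume $n\in U$.

Let $l$ be the first element of $L$ after $n-S$. Then $l<n$, and $l$ is also a switch, so $S(l)\ge S$. Each of the $S$ indices $l-S,\dots,l-1$ lies within $2S$ of both $l$ and $n$. Each therefore contributes at least $cS^{-1-\nu}$ to one of the two sums in (12). This gives $cS^{-\nu}\le2C\omega_+(\epsilon)S^{-\nu}$, which is false for small $\epsilon$. $\Box$

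## V. Quasiperiodic attractor for weak kicks

In this section we pass from leaves to actual trajectories. A leaf needs the constant torque $F$, which Eq. (2) does not contain. A trajectory obtains this torque from its own past, by drifting without bound across the leaves.

The function $\chi$ is an increasing homeomorphism. Put
$$\Pi(\theta)=K\sum_{j\ge1}b^{j-1}\sin\chi(\theta-j\Omega),\qquad\bar P=\langle\Pi\rangle=-\frac{1-\rho}{1-b}F.$$

**Proposition 7.** *Let $K<K_*$ and let $\Omega$ be nonresonant. For every initial point $(X_0,P_0)$ the following hold.*

*(a) There are numbers $\theta_n$ such that*
$$\theta_{n+1}-\theta_n\to\Omega,\qquad X_n-\chi(\theta_n)\to0,\qquad P_n-\Pi(\theta_n)\to0.$$

*(b) The points $(X_n\bmod2\pi,P_n)$ converge to the closed curve $\{(\chi(\theta)\bmod 2\pi,\Pi(\theta))\}$ and are asymptotically distributed on it according to $d\theta/2\pi$.*

*(c) As $n\to\infty$,*
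$$X_n=n\Omega+\frac{h\bar P}{\Gamma(\alpha)}\,n^{\alpha-1}+o(n^{\alpha-1}).$$

*Moreover, $\bar P\to\mp K/(1-b)$ as $\Omega\to\pm0$ through nonresonant values.*

**Proof.** Changing the signs of $X$, $P$, and $\Omega$ changes the sign of $F$, so assume $F\ge0$.

*Step 1: a one-sided bound.* Define $\bar u_n=\eta(n\Omega)$ for $n\le1$, and continue it by $\mathcal R_n[\bar u]=0$ for $n\ge2$. Then $\mathcal R_n[\bar u]$ is nonincreasing in $n$.

Given $q\ge1$, let $l$ be the least integer with $2\pi l\ge q\Omega$. The sequence $\bar u_{n+q}-2\pi l$ lies below $\bar u_n$ for $n\le1-q$, and its value of $\mathcal R_n$ is no larger at any time. By comparison it lies below $\bar u_n$ always. Thus $\bar u_{n+q}-\bar u_n-q\Omega\le2\pi$.

The difference $u-\bar u$ is bounded for $n\le1$. Comparison with translates of $\bar u$ by multiples of $2\pi$ bounds it for all $n$. Hence
$$u_n-u_{n-j}-j\Omega\le C\qquad\text{for all }n\text{ and }j\ge1.\tag{13}$$

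*Step 2: limits.* By (5), the increments of $u$ are bounded. Any sequence of times tending to infinity therefore has a subsequence $n_k$ along which $u_{n_k+n}-2\pi l_k\to v_n$ for all $n\in\mathbb Z$, with suitable integers $l_k$. The limit $v$ satisfies (13).

Apply Fatou's lemma to the nonnegative terms $r_j[C-(u_n-u_{n-j}-j\Omega)]$, whose sum is at most $C+\kappa$. It shows that $\mathcal R_n[v]$ converges absolutely. The linear part of $\mathcal R_{n+1}-\mathcal R_n$ involves only bounded increments with summable weights, so this difference passes to the limit. Thus $\mathcal R_n[v]$ equals a constant $\tau$.

Since $\phi_n=v_n-n\Omega+O(1)$, the phases of $v$ satisfy
$$\phi_n\le\phi_k+C\quad(k\le n),\qquad\sum_{j\ge1}r_j|\phi_{-j}|<\infty.\tag{14}$$

*Step 3: $\tau\ge F$.* Put $\Lambda(t)=\max_{0\le k\le t}(\phi_{-k}-\phi_0)$ and $\ell_k=\Lambda(k)-\Lambda(k-1)\ge0$. By (14), $\sum r_j\Lambda(j)<\infty$, and hence $\sum\ell_kk^{-\nu}<\infty$. Define
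$$\Psi(t)=t^{\nu/2}+\sum_{k\ge1}\ell_k\min(t/k,1).$$
This function is increasing and concave, and it satisfies
$$\Lambda(t)+t^{\nu/2}\le\Psi(t)\le Ct^\nu\qquad(t=1,2,\dots).$$
Since $\nu<1$, we have $\sum_jr_j\min(j/k,1)\le Ck^{-\nu}$. Therefore $\sum r_j\Psi(j)<\infty$.

Given $t_0\ge1$, choose an integer $t\ge t_0$ that maximizes $\phi_{-t}-\Psi(t)$. Such a $t$ exists because this quantity tends to $-\infty$. By concavity,
$$\phi_{-t-j}-\phi_{-t}\le e_j:=\Psi(t_0+j)-\Psi(t_0)\le\min\{\Psi(j),\,j\Psi(t_0)/t_0\}.$$
Equation (11) at $n=-t$ gives $\tau-F\ge-2\sum_jr_j\omega_+(e_j)$. The right side tends to zero as $t_0\to\infty$, by dominated convergence.

*Step 4: the limit is a leaf.* Suppose the phases are unbounded for $n\le0$. By (14), $\phi_n\to+\infty$ as $n\to-\infty$, so they attain a minimum over $n\le0$. At that time every term in (11) is nonpositive and some are negative. Then $\tau<F$, contrary to Step 3. The phases are therefore bounded on every past half-line, and Proposition 6 shows that $v$ is a leaf.

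Put $\theta_n=\eta^{-1}(u_n)$. Since every limit is a leaf, $u_{n+j}-\eta(\theta_n+j\Omega)\to0$ for each fixed $j$. This gives $\theta_{n+1}-\theta_n\to\Omega$. The formulas
$$X_n=x_n[u],\qquad P_n=b^nP_0+K\sum_{j=1}^nb^{j-1}\sin X_{n-j}$$
have geometric weights, so the rest of (a) follows.

*Step 5: statistics.* By (a), $(1-e^{ik\Omega})N^{-1}\sum_{n\le N}e^{ik\theta_n}\to0$ for each integer $k$. Weyl's criterion gives (b).

In particular, $\sum_{k\le n}(P_k-\bar P)=o(n)$. In the sum $\sum_kH_{n-k}(P_k-\bar P)$, the terms with $n-k<\epsilon n$ contribute $O(\epsilon^\nu n^\nu)$. Summation by parts shows that the others contribute $o(n^\nu)$. Since $\sum_{j<n}H_j\sim hn^\nu/\Gamma(\alpha)$, this proves (c).

Finally, let $\Omega>0$. Then $\eta(\theta)-\eta(\theta-j\Omega)-j\Omega\ge-\min(j\Omega,2\pi)$. Evaluate the fixed-point equation for (10) at a point where $\sin\chi(\theta-\Omega)=-1$. This gives $F\ge\kappa-C\Omega^\nu$. Since also $|F|\le\kappa$, the last assertion follows, with negative $\Omega$ handled by symmetry. $\Box$

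The main Arnold tongue thus survives only as a jump in the coefficient of $n^{\alpha-1}$. The last assertion also shows that the order and constant in (4) cannot be improved uniformly in $\Omega$.

We turn to the smoothness of the attractor. Let $\|x\|$ be the distance from $x$ to $2\pi\mathbb Z$, and put $\beta(\Omega)=\inf_{k\ge1}k\|k\Omega\|^\nu$. Because $\nu<1$, this is positive for almost every $\Omega$.

**Proposition 8.** *There is $c=c(\alpha,\gamma)>0$ such that $\chi$ and $\Pi$ are real analytic whenever $K<K_*$ and $K\le c\beta(\Omega)$. The drifts in $[0,2\pi]$ violating the second inequality have measure $O(K^{1/\nu})$.*

**Proof.** Proposition 3 gives $\sum p_j(1-\cos jx)\ge c\|x\|^\nu$. Together with (6), this yields
$$|A(e^{ix})|\ge c\|x\|^\nu,\qquad\sum_j|a_j|\,|e^{i(1-j)x}-1|\le C\|x\|^\nu.\tag{15}$$

For periodic functions use the norms $|f|_s=\sum_k(1+|k|)^se^{|k|}|\hat f_k|$, with $s=0,1$. They satisfy $|fg|_0\le|f|_0|g|_0$ and $|fg|_1\le|f|_0|g|_1+|f|_1|g|_0$. For real $\sigma$ with zero mean, put
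$$|\sigma|_*=\sum_{k\ne0}(1+|k|)\|k\Omega\|^\nu e^{|k|}|\hat\sigma_k|,\qquad\nabla_j\sigma(\theta)=\sigma(\theta+(1-j)\Omega)-\sigma(\theta).$$
Then $|\sigma|_0\le|\sigma|_*/\beta$. By (15), $\sum_j|a_j|\,|\nabla_j\sigma|_1\le C|\sigma|_*$. The operator $\mathcal A=\sum_ja_j\nabla_j$ has symbol $e^{ik\Omega}A(e^{-ik\Omega})$, so $|\mathcal A^{-1}f|_*\le C|f|_1$ for $f$ with zero mean.

Define $\chi_\sigma$ by $\chi_\sigma'=e^\sigma/\langle e^\sigma\rangle$ and $\langle\chi_\sigma-\theta\rangle=0$. Put
$$N(\sigma)=\sum_ja_j\big(e^{\nabla_j\sigma}-1-\nabla_j\sigma\big).$$
On the ball $|\sigma|_*\le\beta$, the product inequalities give $|\cos\chi_\sigma|_1\le C$ and
$$|\cos\chi_\sigma-\cos\chi_{\tilde\sigma}|_1\le\frac C\beta|\sigma-\tilde\sigma|_*,\qquad|N(\sigma)-N(\tilde\sigma)|_1\le\frac C\beta\big(|\sigma|_*+|\tilde\sigma|_*\big)|\sigma-\tilde\sigma|_*.$$
The first two bounds use the derivative gained when $\chi_\sigma'$ is integrated.

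Send $\sigma$ to $\mathcal A^{-1}$ applied to the zero-mean part of $K\cos\chi_\sigma-N(\sigma)$. For a suitable $C_2$ and $K\le c\beta$, this is a contraction of the ball $|\sigma|_*\le C_2K$. Its fixed point satisfies $\sum_ja_je^{\nabla_j\sigma}=K\cos\chi_\sigma+\lambda$ for some constant $\lambda$. Equivalently,
$$\sum_ja_j\chi_\sigma'(\theta+(1-j)\Omega)=(K\cos\chi_\sigma+\lambda)\chi_\sigma'(\theta).$$
Averaging over $\theta$ gives $\lambda=0$. Integrating in $\theta$ then shows that $X_n=\chi_\sigma(n\Omega)$ solves (7) for all $n$, up to an additive constant.

The associated sequence $u$ has bounded phases and constant $\mathcal R_n[u]$. By Proposition 6 it is a leaf, so $\chi$ is a translate of $\chi_\sigma$. The excluded drifts have measure at most $\sum_k2(K/ck)^{1/\nu}$. $\Box$

## VI. Strong kicks

In this section the thresholds do not depend on $\alpha$. A *limit trajectory* is a pointwise limit of $(X_{n_k+n}-2\pi l_k,P_{n_k+n})_{n\in\mathbb Z}$, where $n_k\to\infty$ and the $l_k$ are integers. It has bounded $P$. For all $n$, it satisfies the first equation of (3), and also (5) with the full infinite sum. Summing (5) shows that its rotation number is again $\Omega$.

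**Proposition 9.** *If $K>2\pi(1+b)$ and $\Omega$ is nonresonant, then no limit trajectory is almost periodic modulo $2\pi$. In particular, no trajectory is asymptotically periodic or asymptotically quasiperiodic.*

**Proof.** Suppose a limit trajectory is almost periodic. For small $\epsilon$, choose $q\ge1$ with $\|X_{n+q}-X_n\|\le\epsilon$ for all $n$. Then $|P_{n+q}-P_n|\le K\epsilon/(1-b)$. By (5), the multiple $2\pi l$ nearest to $X_{n+q}-X_n$ is independent of $n$.

Put $X_n^i=X_{n+iq}-2\pi il$. Consecutive sequences $X^i$ are uniformly $\epsilon$-close. Since $q\Omega\ne2\pi l$, we have $|X_0^i|\to\infty$. Let $m$ be the least integer with $\sup_n|X_n^m-X_n^0|>2\pi$.

Any two of $X^0,\dots,X^m$ differ by at most $2\pi+\epsilon$ at all times. At some time $n$, their values are $\epsilon$-dense in an interval of length $2\pi$. Thus $\sin X_n^i-\sin X_n^{i'}\ge2-2\epsilon$ for some $i,i'\le m$.

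Let $d=X^i-X^{i'}$. Convolving (5) with $(a_j)$ shows that
$$\sum_ja_jd_{k+1-j}-K(\sin X_k^i-\sin X_k^{i'})$$
is independent of $k$. Its time average is zero, because $\sum a_j=0$ and the sine terms telescope. It therefore vanishes. At $k=n$, Eq. (6) gives $K(2-2\epsilon)\le(2+2b)(2\pi+\epsilon)$, which is false for small $\epsilon$. $\Box$

**Proposition 10.** *Let $K\ge10+6b$ and fix $(X_0,P_0)$. Every interval of drifts contains a Cantor set on which the trajectory has a Lyapunov exponent at least $\ln(K/2-1-2b)>0$. This set has Hausdorff dimension at least*
$$\frac{\ln(M-1)}{\ln(K+3)},\qquad M=\max\{3,\lfloor K/2\rfloor-6\},$$
*which tends to $1$ as $K\to\infty$. The exponent refers to an infinitesimal change of one kick.*

**Proof.** Let $G_m=[\pi m-\pi/3,\pi m+\pi/3]$. Suppose that $X_n\in\bigcup G_m$ for all $n\ge n_0\ge1$, so that $|\cos X_n|\ge1/2$. Perturb the kick that produces $P_{n_0}$. By (6), (7), and induction, the linearized displacement obeys
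$$|\delta X_{n+1}|\ge(K/2-1-2b)|\delta X_n|.$$
It remains to construct drifts with this property.

For $n\ge1$, rewrite (7) as
$$X_{n+1}=K\sin X_n-\sum_{j=1}^na_jX_{n+1-j}+B_n\Omega+X_0\sum_{j=0}^na_j,\tag{16}$$
where $B_n=\sum_{i=0}^n\sum_{j\le i}a_j$. By (6), $|B_n|\le Cn^{1-\nu}$.

Put $R=5\pi/3$. Every closed interval of length $R$ contains some $G_m$. By (4), the oscillation of $X_N$ over the given interval of drifts grows linearly in $N$. For large $N$ there is thus a closed subinterval $I$, with $|I|\le C/N$, on which $X_N$ oscillates by at least $R$.

Let $n_0\le N$ be the first time at which $X_n$ oscillates by at least $R$ on $I$. Choose a closed interval $I_{n_0}\subset I$ that $X_{n_0}$ maps onto some $G_m$.

Inductively, suppose that $I_n$ has three properties:

- $X_n$ maps $I_n$ onto some $G_m$;
- each $X_k$ with $k\le n$ oscillates by at most $R$ on $I_n$;
- $|I_n|\le2^{n_0-n}|I|$.

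Then $|B_n||I_n|\le CN^{-\nu}<0.1$ for large $N$, uniformly in $n\ge n_0$. The sine varies by $\sqrt3$ on $G_m$. By (16), $X_{n+1}(I_n)$ therefore has length at least
$$\sqrt3K-(1+2b)R-0.1\ge\pi M+2\pi/3.$$
It contains $M$ of the intervals $G_m$, which are the images of $M$ disjoint closed subintervals of $I_n$. Discard the longest of these subintervals. Each of the remaining $M-1$ has length at most $|I_n|/2$ and satisfies the induction hypotheses.

The nested intervals define the required Cantor set. Equation (16) gives $|\partial_\Omega X_n|\le C(K+3)^n$, and different $G_m$ are at least $\pi/3$ apart. Distinct intervals of generation $n$ are therefore separated by at least $c(K+3)^{-n}$.

Give each interval of generation $n$ the mass $(M-1)^{n_0-n}$. A set of small diameter $r$ then has mass at most $Cr^s$, where $s=\ln(M-1)/\ln(K+3)$. The mass distribution principle [17] bounds the dimension below by $s$. $\Box$

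## VII. Comparison with earlier simulations

Reference [3] reports a ballistic window near kick amplitude $4\pi$ for $\gamma=5$ and $\Omega=0$, in runs of $10^5$ iterations. The window moves upward as $\alpha$ decreases, and begins at $12.86$ for $\alpha=1.9975$.

By Proposition 2, this ballistic motion cannot last. We read the amplitude used there as $hK$. For $|P_0|\le K/(1-b)$, a mean velocity $4\pi$ up to time $n$ requires
$$hK\ge4\pi(1-b)\Gamma(\alpha)\,n^{2-\alpha}.$$
The right side is about $12.48$ at $\alpha=2$, and about $12.83$ at $\alpha=1.9975$ with $n=10^5$. The reported shift is thus close to what the finite length of the runs alone would produce.

## VIII. Conclusion

The drift, set aside in Ref. [3], separates the fractional map from the integer one at every order $1<\alpha<2$. Memory fixes the rotation number at $\Omega$. For $K<K_*$ and every nonresonant drift, a single quasiperiodic attractor captures all trajectories and determines their statistics and their $n^{\alpha-1}$ lag. By Proposition 4, this range of $K$ does not shrink to zero as the memory weakens. For strong kicks, nonresonant drifts exclude almost periodic motion, and chaotic drifts occur in every interval. The sinks of Sec. II show that these statements fail for the map without memory.

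We do not claim that the thresholds are sharp, and we have not classified the attractors at resonant drifts or intermediate kick strengths. Proposition 10 gives dimension close to one, but not positive measure. Whether a set of initial points of positive area is chaotic remains open.
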